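\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\overline{\Sigma}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pardeg}{pardeg}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\title[Complete K\"ahler metrics on projective bundles]{Complete K\"ahler metrics on projective bundles\\ and the fibrewise Ding functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cE$ be a parabolic bundle of any rank over a punctured hyperbolic Riemann surface. We show that $\PP(\cE)$ has a complete K\"ahler metric of constant scalar curvature, of any sign, whose fibre volume forms grow subpolynomially at the punctures, if and only if $\cE$ is polystable. All such metrics are locally symmetric. With no condition at infinity, we prove a sharp lower bound for the volume in terms of the scalar curvature, attained only by the locally symmetric metrics. Over an arbitrary Riemann surface, local symmetry follows from bounded geometry of the universal cover. An explicit example shows that completeness alone is not enough. The proofs rest on a subharmonic function on the base, built from the Ding functional of the fibres.
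\end{abstract}

\maketitle

\section{Introduction}

On a ruled manifold, the existence of a K\"ahler metric of constant scalar curvature (cscK metric) reflects the stability of a vector bundle. Over a compact Riemann surface, $\PP(\cE)$ has such a metric exactly when $\cE$ is polystable, and the metric is then locally symmetric. In rank two this is due to Burns and de Bartolomeis \cite{BB} for zero scalar curvature, to LeBrun \cite{L2} for negative scalar curvature, and to Apostolov and T\o nnesen-Friedman \cite{AT} in general. The case of arbitrary rank was settled in \cite{ACGT}, following Fujiki \cite{Fj}, by means of the uniqueness theorem for cscK metrics on compact manifolds.

Let now $X\to\Sigma$ be a holomorphic $\PP^n$-bundle over a connected Riemann surface, possibly open. We write $S=\tr_\omega\Ric\omega$ for half the Riemannian scalar curvature of a K\"ahler metric $\omega$ on $X$. We call $\omega$ \emph{normalised} if its class on the fibres is $2\pi c_1(\PP^n)$. This can always be arranged by scaling, and the fibres then have volume $V_n=(2\pi(n+1))^n/n!$. We call $\omega$ \emph{standard} if
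\[
X=\widetilde\Sigma\times_\rho\PP^n,\qquad \rho:\pi_1(\Sigma)\to\mathrm{PU}(n+1),
\]
and $\omega$ is induced by the product of a complete metric of constant curvature $-\lambda$ on $\Sigma$ with the normalised Fubini--Study metric. In that case $S=n-\lambda$.

Over a punctured surface, the representations $\rho$ correspond to polystable parabolic bundles \cite{MS}. Rollin \cite{R} proved, using the Seiberg--Witten equations, that a cscK metric is standard provided that $n=1$, $S\le0$, and the metric is $C^2$-asymptotic at each puncture to a model determined by the parabolic weights. Later work on parabolic ruled manifolds includes the desingularisations of \cite{RS} and the conical metrics of \cite{KZ}. For cusp metrics of Poincar\'e type along a divisor $Z$, uniqueness was proved in \cite{Au} when $K+Z$ is ample, and in \cite{XZ,Xu} when $Z$ has no continuous automorphisms. Neither condition holds for a fibre $\PP^n$, and the model with distinct weights is not of Poincar\'e type.

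We remove the restrictions on the rank and on the sign in Rollin's theorem, and we replace the asymptotic condition by a one-sided bound on the volume forms of the fibres. Let $\omega_h$ be the fibrewise Fubini--Study metric of a Hermitian metric $h$ adapted to the parabolic structure (see \S\ref{s:par}).

\begin{mainthm}\label{A}
Let $\cE$ be a parabolic bundle of rank $n+1\ge2$ on a compact Riemann surface $\bS$, with parabolic points $p_1,\dots,p_k$, $k\ge1$. Assume that $\Sigma=\bS\setminus\{p_i\}$ has $\chi(\Sigma)<0$, and let $X=\PP(\cE)|_\Sigma$. Then $X$ has a complete cscK metric $\omega$ such that, near each puncture $z=0$,
\begin{equation}\label{growth}
(\omega|_{X_z})^n\le C_\varepsilon|z|^{-\varepsilon}(\omega_h|_{X_z})^n\qquad\text{for every }\varepsilon>0,
\end{equation}
if and only if $\cE$ is polystable. In that case every such metric is standard once normalised. For each value $S<n$ there is exactly one normalised such metric up to parabolic automorphisms of $\cE$, and there is none with $S\ge n$.
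\end{mainthm}

\noindent\emph{Remark.} Condition \eqref{growth} holds for every metric quasi-isometric to the local model, in particular for those of \cite{R}. Finiteness of the volume is part of the conclusion.
\medskip

The main difficulty is that the metric is not controlled in the horizontal direction, and none of its derivatives are controlled at all. This rules out the use of gauge theory or of the geodesics in the space of K\"ahler metrics of $X$. Instead we attach to $\omega$ a function $f\ge0$ and two area forms $\kappa\le\theta$ on $\Sigma$. The forms agree only when $\omega$ is locally a product, and when $S=n-\lambda$ we show that
\[
i\partial\bar\partial f\ge(\lambda+1)(\theta-\kappa).
\]
This inequality is local on the base. It leads to two further results, in which no model at infinity appears.

\begin{mainthm}\label{B}
Let $\Sigma$ be as in Theorem \ref{A}, let $X\to\Sigma$ be a $\PP^n$-bundle, and let $\omega$ be any complete normalised K\"ahler metric on $X$ with $S\ge n-\lambda$ for a constant $\lambda$. Then $\lambda>0$ and
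\[
\Vol(X,\omega)\ge\frac{2\pi|\chi(\Sigma)|\,V_n}{\lambda}.
\]
Equality holds if and only if $\omega$ is standard with $S=n-\lambda$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $X$ be a $\PP^n$-bundle over an arbitrary connected Riemann surface, and let $\omega$ be a complete normalised cscK metric on $X$. If $\omega$ has bounded sectional curvature and its lift to the universal cover has positive injectivity radius, then $\omega$ is standard.
\end{mainthm}

\noindent\emph{Remarks.}
\begin{itemize}
\item One might hope that every complete normalised cscK metric on a $\PP^n$-bundle is standard. This is false over every $\Sigma$ as in Theorem \ref{A} (Proposition \ref{example}). So neither \eqref{growth} nor the bounded geometry in Theorem \ref{C} can simply be omitted.
\item That example has infinite volume. We do not know whether completeness and finite volume together suffice. Theorem \ref{B} and Proposition \ref{criterion} give two necessary and sufficient conditions for such a metric to be standard.
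\item On a compact base the inequality of Theorem \ref{B} is cohomological. See \cite{Sh,SW} for related sharp inequalities on compact K\"ahler manifolds.
\end{itemize}

Section \ref{s:models} describes the models and the example. Section \ref{s:fibre} proves the inequality for $f$. It combines Berndtsson's curvature formula \cite{Be1} with the form of the cscK equation as a second order system, as used in \cite{CC}. The theorems are proved in Section \ref{s:rigid}.

\section{Model ruled manifolds}\label{s:models}

We write $dd^c=i\partial\bar\partial$, $\Delta=\tr_\omega dd^c$ and $|\nabla g|^2=\tr_\omega(i\partial g\wedge\bar\partial g)$. A conformal metric on $\Sigma$ is identified with its area form $\gamma$, and in a local coordinate with the coefficient of $i\,dz\wedge d\bar z$. Thus $\Ric\gamma=-dd^c\log\gamma$. Fubini--Study metrics are always normalised, so they equal their Ricci forms. In this section $\Sigma$ is as in Theorem \ref{A}.

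\subsection{Parabolic bundles}\label{s:par}
A parabolic structure on $\cE\to\bS$ consists, at each $p=p_i$, of a decreasing filtration of $\cE_p$ with increasing real weights in $[0,1)$. Choose a local holomorphic frame $(e_j)$ compatible with the filtration, and let $\alpha_j$ be the weight of $e_j$. A Hermitian metric $h$ on $\cE|_\Sigma$ is \emph{adapted} if, near each puncture, it equals $\mathrm{diag}(|z|^{2\alpha_j})$ in such a frame. The local model of \cite{R} is the local product of a cusp with $\omega_h$, defined by the flat Chern connection of $h$.

The parabolic degree $\pardeg\cE$ is the sum of $\deg\cE$ and all the weights. The slope is $\pardeg\cE/\operatorname{rank}\cE$. A subbundle $\cF$ inherits a parabolic structure. If $a_p$ is the sum of its weights at $p$ and $e$ is a local frame of $\det\cF$, then
\begin{equation}\label{detF}
|e|_h^2\asymp|z|^{2a_p}.
\end{equation}
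The bundle is \emph{stable} if all proper subbundles have smaller slope. It is \emph{polystable} if it is a direct sum of stable parabolic bundles of equal slope.

\begin{thm}[Mehta--Seshadri \cite{MS}; see also \cite{Si,Bi}]\label{MS}
If $\cE$ is polystable, then $\cE|_\Sigma$ has a projectively flat Hermitian metric uniformly equivalent to $h$.
\end{thm}

Together with the complete metric of curvature $-\lambda$ on $\Sigma$, this gives for each $\lambda>0$ a standard metric satisfying \eqref{growth}.

\subsection{Growth at a puncture}
Near a puncture $p$ put $t=-\log|z|^2$ and $\sigma=i\,dz\wedge d\bar z/|z|^2$. For a function $g$, let $\overline g(t)$ be its mean on the circle of parameter $t$. Then $\overline g''$ is the mean of $dd^cg/\sigma$.

Suppose that, outside a compact set, $dd^cg$ is the sum of an integrable form and a form of one sign. Then the \emph{rate}
\[
r_p(g)=\lim_{t\to\infty}\overline g'(t)=\lim_{t\to\infty}\overline g(t)/t\in[-\infty,\infty]
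\]
exists, and Stokes' formula gives
\begin{equation}\label{stokes}
\int_\Sigma dd^cg=2\pi\sum_pr_p(g).
\end{equation}
For a metric $\gamma$ put $r_p(\gamma)=r_p(\log(\gamma/\sigma))$. The hyperbolic metric is comparable to $t^{-2}\sigma$ and has area $2\pi|\chi(\Sigma)|$. Hence, under the same condition on $\Ric\gamma$,
\begin{equation}\label{GB}
-\int_\Sigma\Ric\gamma=2\pi\Big(|\chi(\Sigma)|+\sum_pr_p(\gamma)\Big).
\end{equation}

\subsection{A metric which is not standard}
The next example is an instance of LeBrun's hyperbolic ansatz \cite{L1}.

\begin{prop}\label{example}
There is a $\PP^1$-bundle over $\Sigma$ with a complete normalised scalar-flat K\"ahler metric which is not standard.
\end{prop}

\begin{proof}
Write $\Sigma=\mathbb H/\Gamma$ with a cusp at $\infty$, and let $g_\Sigma=e^a(dx_1^2+dx_2^2)$ be the metric of curvature $-1$. The Eisenstein series $G(\tau)=\sum_{g\in\Gamma_\infty\backslash\Gamma}(\operatorname{Im}g\tau)^2$ converges to a positive function on $\Sigma$ with $G_{11}+G_{22}=2e^aG$. Let $y\in[-1,1]$ and $\vartheta$ be the height and longitude on $S^2$. Put
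\[
W=1+(1-y^2)G,\qquad \alpha=d\vartheta-y\,(G_1dx_2-G_2dx_1),
\]
\[
g=Wg_\Sigma+\frac{W}{1-y^2}\,dy^2+\frac{1-y^2}{W}\,\alpha^2 .
\]
With $w=W/(1-y^2)$ and $e^U=(1-y^2)e^a$, we have $g=we^U(dx_1^2+dx_2^2)+w\,dy^2+w^{-1}\alpha^2$. One checks that
\begin{gather*}
d\alpha=w_1\,dx_2\wedge dy+w_2\,dy\wedge dx_1+(we^U)_y\,dx_1\wedge dx_2,\\
U_{11}+U_{22}+(e^U)_{yy}=0.
\end{gather*}
By \cite{L1}, these equations say that $g$ is scalar-flat K\"ahler, with K\"ahler form $We^adx_1\wedge dx_2+dy\wedge\alpha$, and that $x_1+ix_2$ is holomorphic.

The form $(1-y^2)d\vartheta$ and the function $(W-W^{-1})/(1-y^2)$ are smooth on $\Sigma\times S^2$. So $g$ and its K\"ahler form extend smoothly across $y=\pm1$, where $g=g_\Sigma+g_{S^2}$. The fibres have area $4\pi$, and $g$ is complete because $g\ge g_\Sigma$. The curvature of a fibre is $-\frac12\partial_y^2\big((1-y^2)/W\big)$, which is not constant.
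\end{proof}

\section{Fibrewise functionals}\label{s:fibre}

In this section $\pi:X\to\Sigma$ is a $\PP^n$-bundle over any Riemann surface, and $\omega$ is a normalised K\"ahler metric. An integral without a domain is taken along the fibres.

\subsection{Two measures on the fibres}
Split $\omega=\omega_F+c$ into its vertical and horizontal parts. The form $c$ is a positive function on $X$ times $i\,dz\wedge d\bar z$, and $\tr_\omega\pi^*\eta=\eta/c$ for a $(1,1)$-form $\eta$ on $\Sigma$. Let $\nu$ be the probability measure proportional to $\omega_F^n$ on each fibre, and put
\[
dV=\frac{\omega^{n+1}}{(n+1)!\,V_n}=\nu\wedge c,\qquad \beta=\pi_*dV=\int c\,\nu .
\]
Then $\Vol(X)=V_n\int_\Sigma\beta$. Since $\omega$ is closed and $\pi_*$ commutes with $dd^c$, every smooth function $g$ on $X$ satisfies
\begin{equation}\label{push}
\pi_*(\Delta g\,dV)=dd^c\int g\,\nu .
\end{equation}

Over a small disc, trivialise $X$ and write $\omega=\omega_0+dd^c\varphi$. Here $\omega_0$ is a Fubini--Study metric on $\PP^n$, with probability measure $\nu_0$. Put
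\[
\psi=-\log\int e^{-\varphi}\nu_0,\qquad \mu=e^{\psi-\varphi}\nu_0,\qquad\theta=dd^c\psi .
\]
On each fibre, $\mu$ is the unique probability volume form with Ricci form $\omega_F$. As a metric on the relative anticanonical bundle, it has curvature $\omega-\pi^*\theta$. So $\mu$ and $\theta$ are globally defined.

We use Futaki's weighted Poincar\'e inequality \cite[\S2.4]{Fu}: for a complex function $\xi$ on a fibre,
\begin{equation}\label{futaki}
\Var_\mu(\xi):=\int\Big|\xi-\int\xi\mu\Big|^2\mu\le\int|\bar\partial_F\xi|^2\mu ,
\end{equation}
with equality if and only if the $(1,0)$-gradient of $\xi$ is holomorphic.

Define a metric on $\Sigma$ by the harmonic mean
\[
\kappa=\Big(\int c^{-1}\mu\Big)^{-1}.
\]
The inequality $\theta\ge\int c\,\mu$ in the next proof is Berndtsson's \cite{Be1}.

\begin{lemma}\label{product}
We have $\theta-\kappa\ge\kappa\Var_\mu(\log c)\ge0$. If $\theta=\kappa$ on $\Sigma$, then $\omega$ is locally the K\"ahler product of $\beta$ and a fibre. If moreover $S$ is constant, the fibres are Fubini--Study, and $\omega$ is standard if it is complete.
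\end{lemma}

\begin{proof}
We have $c=\varphi_{z\bar z}-|\bar\partial_F\varphi_z|^2$ and $\psi_{z\bar z}=\int\varphi_{z\bar z}\mu-\Var_\mu(\varphi_z)$. So \eqref{futaki} gives $\theta\ge\int c\,\mu$. Equality holds exactly when the horizontal lift $H=\partial_z-\operatorname{grad}^{1,0}_F\varphi_z$ is holomorphic along the fibre. Next,
\[
\frac1\kappa\int c\,\mu=\iint\cosh\big(\log c(x)-\log c(x')\big)\,\mu(x)\mu(x')\ge1+\Var_\mu(\log c).
\]
This proves the first claim.

If $\theta=\kappa$, then $c$ is constant on the fibres, so $c=\beta$. The form $\omega-\pi^*\beta$ is closed and its kernel is the horizontal distribution, which is therefore integrable. The bracket $[H,\overline H]$ is then both horizontal and vertical, so it vanishes. As $H$ is holomorphic along the fibres, this says that $H$ is holomorphic. Its flow gives holomorphic trivialisations in which $\omega-\pi^*\beta$ is independent of $z$, so $\omega$ is locally a product.

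If $S$ is constant, both factors have constant scalar curvature. The fibre is then K\"ahler--Einstein, hence Fubini--Study, and the holonomy lies in $\mathrm{PU}(n+1)$. Finally, $\beta$ is complete if $\omega$ is.
\end{proof}

\subsection{The Ding and Mabuchi functionals}
Let $E(\varphi)$ be the Monge--Amp\`ere energy on a fibre, defined by $E(0)=0$ and $dE=\nu$. Write $\Ent(\nu|\mu)=\int\log(\nu/\mu)\,\nu\ge0$. The Ding and Mabuchi functionals of the fibres are
\[
D=\psi-E(\varphi),\qquad M=D+\Ent(\nu|\mu).
\]
The Ding functional is minimised by the K\"ahler--Einstein metrics \cite{DT,Be2}. So $D\ge0$, and by the cocycle property $D$ does not depend on $\omega_0$ or on the trivialisation. Thus $D$ and $M$ are smooth functions on $\Sigma$.

Differentiating twice gives $E_{z\bar z}=\int(\varphi_{z\bar z}-|\bar\partial_F\varphi_z|^2)\,\nu$, so
\begin{equation}\label{ding}
dd^cD=\theta-\beta .
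\end{equation}
Also $M=\Ent(\nu|\nu_0)+\int\varphi\,\nu-E(\varphi)$, and $\int\varphi\,\nu\le E(\varphi)$ by concavity of $E$. Hence, for every Fubini--Study measure $\nu_0$ on a fibre,
\begin{equation}\label{Mbound}
0\le D\le M\le\Ent(\nu|\nu_0).
\end{equation}

\subsection{The scalar curvature equation}
For a metric $\gamma$ on an open subset of $\Sigma$, define a function $u>0$ by
\[
u\,dV=\mu\wedge\gamma .
\]
Then $\int u\,\nu=\gamma/\kappa$, and
\begin{equation}\label{ricci}
\Ric\omega=\omega-\pi^*(\theta-\Ric\gamma)+dd^c\log u .
\end{equation}
Taking the trace,
\begin{equation}\label{main}
\Delta\log u=\frac{\theta-\Ric\gamma}{c}-(n+1-S).
\end{equation}
The quantities $\Var_\mu(\log u)$ and
\[
J=\log\int u\,\nu-\int\log u\;\nu\ \ge0
\]
do not depend on $\gamma$. Let $\ell=\exp\int\log c\;\nu$ be the geometric mean of $c$, so that $\ell\le\beta$. Since $\int\log u\;\nu=\log(\gamma/\ell)-\Ent(\nu|\mu)$, we can define a metric on $\Sigma$ by either of the expressions
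\begin{equation}\label{gamma1}
\gamma_1=\ell e^{M}=\kappa e^{J+D}.
\end{equation}

\begin{prop}\label{key}
Suppose that $S\ge n-\lambda$ for a constant $\lambda$. Then
\begin{align}
-\Ric\gamma_1&=\pi_*\big((n-S)\,dV\big)\le\lambda\beta,\label{k1}\\
\Ric\kappa&\ge\theta-(\lambda+1)\kappa+\kappa\Var_\mu(\log u)\ge-\lambda\kappa.\label{k2}
\end{align}
If $S=n-\lambda$, then the function $f=J+(\lambda+1)D=\log(\gamma_1/\kappa)+\lambda D$ satisfies
\begin{equation}\label{k3}
dd^cf\ge(\lambda+1)(\theta-\kappa)+\kappa\Var_\mu(\log u).
\end{equation}
\end{prop}

\begin{proof}
Apply \eqref{push} to \eqref{main}. The terms in $\gamma$ cancel, and there remains
\[
-dd^c\big(\log\ell+\Ent(\nu|\mu)\big)=\theta-\beta-\pi_*\big((n-S)\,dV\big).
\]
With \eqref{ding}, this is \eqref{k1}.

For \eqref{k2}, fix $z_0\in\Sigma$. Take $\gamma=|e^{bz}|^2\,i\,dz\wedge d\bar z$ near $z_0$, with $b\in\C$ chosen so that $U=\gamma/\kappa$ has a critical point at $z_0$. Since $\Ric\gamma=0$, equation \eqref{main} gives
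\[
\Delta u=u\big(|\nabla\log u|^2+\Delta\log u\big)\ge u\big(|\bar\partial_F\log u|^2+\theta/c-(\lambda+1)\big).
\]
Integrate along the fibres, using \eqref{push}, \eqref{futaki} and $u\,dV=\mu\wedge\gamma$. This gives
\[
dd^cU\ge\gamma\big(\Var_\mu(\log u)+\theta/\kappa-(\lambda+1)\big).
\]
At $z_0$ we have $\Ric\kappa=dd^c\log U=U^{-1}dd^cU$. This proves the first inequality of \eqref{k2}, and the second follows from $\theta\ge\kappa$.

Finally, if $S=n-\lambda$, then \eqref{ding} and \eqref{k1} give
\[
dd^cf=\lambda\beta+\Ric\kappa+\lambda(\theta-\beta)=\lambda\theta+\Ric\kappa ,
\]
and \eqref{k3} follows from \eqref{k2}.
\end{proof}

\section{Rigidity}\label{s:rigid}

In \S\S\ref{s:lemma}--\ref{s:A}, $\Sigma$ is as in Theorem \ref{A}.

\subsection{A key lemma}\label{s:lemma}
Completeness enters through the following estimate. The cut-off argument is that of Yau's $L^p$ Liouville theorem \cite{Y2}. It applies because the integral of $u$ is known in advance, whatever the metric $\omega$.

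\begin{lemma}\label{complete}
Let $\omega$ be complete and normalised, with $S\ge n-\lambda$. At each puncture there is a sequence $t_j\to\infty$ such that
\[
\overline{\log(\kappa/\sigma)}\,(t_j)\ge-4\log t_j .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the hyperbolic metric of $\Sigma$. Then $\int_Xu\,dV=\int_\Sigma\gamma<\infty$. Since $\theta\ge0$ and $\Ric\gamma=-\gamma$, equation \eqref{main} gives
\[
\Delta u\ge u\big(|\nabla\log u|^2+\gamma/c-(\lambda+1)\big).
\]
By completeness there are compactly supported Lipschitz functions $0\le\zeta\le1$, increasing to $1$, with $|\nabla\zeta|\le1$. Integrating by parts,
\[
\int_X\zeta^2\Delta u\,dV\le\int_X\zeta^2u\,|\nabla\log u|^2\,dV+\int_Xu\,|\nabla\zeta|^2\,dV .
\]
The terms in $|\nabla\log u|^2$ cancel, and monotone convergence gives
\[
\int_\Sigma\frac\gamma\kappa\,\gamma=\int_X\frac\gamma c\,u\,dV\le(|\lambda+1|+1)\int_\Sigma\gamma<\infty .
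\]
Near a puncture $\gamma\asymp t^{-2}\sigma$, so $\int^\infty t^{-4}\,\overline{\sigma/\kappa}\,dt<\infty$. Hence $\overline{\sigma/\kappa}\le t^4$ along a sequence, and Jensen's inequality gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Suppose that $\lambda\le0$. Then $\Ric\kappa\ge0$ by \eqref{k2}. So the rates $r_p(\kappa)$ exist, and they are nonnegative by Lemma \ref{complete}. This contradicts \eqref{GB}. Hence $\lambda>0$.

We may now assume that $\int_\Sigma\beta<\infty$. We have $-\Ric\gamma_1\le\lambda\beta$ and $dd^cD\ge-\beta$. So the rates $r_p(\gamma_1)<\infty$ and $r_p(D)$ exist, and $r_p(D)\ge0$ because $D\ge0$. By \eqref{gamma1} we have $\gamma_1\ge\kappa e^D$. Evaluating along the sequence of Lemma \ref{complete} gives
\[
r_p(\gamma_1)\ge r_p(D)\ge0 .
\]
By \eqref{k1} and \eqref{GB},
\begin{equation}\label{defect}
\lambda\int_\Sigma\beta\ge\int_X(n-S)\,dV=2\pi\Big(|\chi(\Sigma)|+\sum_pr_p(\gamma_1)\Big)\ge2\pi|\chi(\Sigma)| .
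\end{equation}
This is the required inequality.

If equality holds, then $S=n-\lambda$ and $r_p(\gamma_1)=r_p(D)=0$ for all $p$. By \eqref{k3}, the function $f=\log(\gamma_1/\kappa)+\lambda D$ is subharmonic. Computing its rates along the sequences of Lemma \ref{complete}, we find $r_p(f)\le0$. Then \eqref{stokes} gives
\[
(\lambda+1)\int_\Sigma(\theta-\kappa)\le\int_\Sigma dd^cf\le0 .
\]
So $\theta=\kappa$, and $\omega$ is standard by Lemma \ref{product}. Conversely, a standard metric gives equality by the Gauss--Bonnet formula. \qed

\subsection{Proof of Theorem \ref{A}}\label{s:A}
We first give a criterion which does not mention the parabolic structure.

\begin{prop}\label{criterion}
A complete normalised cscK metric on a $\PP^n$-bundle over $\Sigma$ is standard if and only if $\overline M(t)=o(t)$ at each puncture.
\end{prop}

\begin{proof}
A standard metric has $M=0$. Conversely, write $S=n-\lambda$, so that $\lambda>0$ by Theorem \ref{B}. Near a puncture put $g=\log(\gamma_1/\sigma)$. Then
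\[
dd^cg=\lambda\beta\ge\lambda\ell=\lambda e^{g-M}\sigma ,
\]
so $\overline g''\ge\lambda\exp(\overline g-\overline M)$ by Jensen's inequality.

Suppose that $\overline g'>0$ somewhere. By convexity, $\overline g$ then grows at least linearly. So for large $t$ we have $\overline M\le\overline g/2$, and therefore $\overline g''\ge\lambda e^{\overline g/2}$. Multiplying by $\overline g'$ and integrating gives $\overline g'\ge\delta e^{\overline g/4}$ for some $\delta>0$ and all large $t$. This forces $\overline g$ to blow up at a finite value of $t$, which is absurd.

Hence $r_p(\gamma_1)\le0$ for all $p$. By \eqref{k1} and \eqref{GB}, $\lambda\int_\Sigma\beta\le2\pi|\chi(\Sigma)|$. We are therefore in the equality case of Theorem \ref{B}.
\end{proof}

Existence in Theorem \ref{A} follows from Theorem \ref{MS}. Now let $\omega$ be a complete normalised cscK metric satisfying \eqref{growth}. By \eqref{Mbound} we have $M\le\varepsilon t+C_\varepsilon$ for every $\varepsilon>0$. So $\omega$ is standard, and $S<n$ by Theorem \ref{B}.

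\medskip
\emph{Polystability.} This step is the usual Chern--Weil argument (compare \cite{Si}). The fibres of $\omega$ are the Fubini--Study metrics of a unique Hermitian metric $h'$ on $\cE|_\Sigma$ with $\det h'=\det h$. Since $\omega$ is standard, $h'$ is projectively flat. Its curvature is thus $\frac1{n+1}\Theta\cdot\mathrm{Id}$, where $\Theta$ is the curvature form of $\det h$. The form $\Theta$ vanishes near the punctures.

At the line $[x]$, the ratio of the two Fubini--Study measures is $(|x|_h/|x|_{h'})^{2n+2}$. So \eqref{growth} and the equality of the determinants give
\begin{equation}\label{compare}
C_\varepsilon^{-1}|z|^\varepsilon h\le h'\le C_\varepsilon|z|^{-\varepsilon}h\qquad\text{for every }\varepsilon>0 .
\end{equation}

Let $\cF\subset\cE$ be a subbundle of rank $q$. The curvature form of $h'$ on $\det\cF$ is $\frac q{n+1}\Theta-B$, where $B\ge0$ is the squared norm of the second fundamental form. By \eqref{detF}, \eqref{compare} and \eqref{stokes}, its integral is $2\pi\pardeg\cF$. In the same way $\int_\Sigma\Theta=2\pi\pardeg\cE$. So the slope of $\cF$ is at most that of $\cE$, with equality only if $\cF$ is parallel.

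In the case of equality, the $h'$-orthogonal projection $P$ onto $\cF$ is holomorphic on $\Sigma$. By \eqref{compare}, its entries in the frame $(e_j)$ satisfy
\[
|P_{ij}|\le C_\varepsilon|z|^{\alpha_j-\alpha_i-\varepsilon}.
\]
Since $|\alpha_j-\alpha_i|<1$, they extend holomorphically to the puncture, and they vanish there when $\alpha_j>\alpha_i$. So $P$ is a parabolic endomorphism, and $\cF$ is a parabolic direct summand. By induction on the rank, $\cE$ is polystable.

\medskip
\emph{Uniqueness.} Take two such metrics with the same $S$, and let $h'$ and $h''$ be the corresponding Hermitian metrics. The bundle $\operatorname{Hom}((\cE,h'),(\cE,h''))$ is flat, so $\log|\mathrm{Id}|^2$ is subharmonic on $\Sigma$. It is $o(t)$ by \eqref{compare}, hence constant. Then $|\nabla\mathrm{Id}|^2$, a multiple of $dd^c|\mathrm{Id}|^2$, vanishes.

Thus $h''=h'(A\,\cdot,\cdot)$ with $A$ positive and parallel. As for $P$, the endomorphisms $A^{\pm1/2}$ are parabolic. The automorphism $A^{1/2}$ identifies $h''$ with $h'$. The two metrics on $\Sigma$ agree, being complete of the same constant curvature, so it also identifies the two K\"ahler metrics. \qed

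\medskip
\noindent\emph{Remark.} The same proof applies to cone singularities, for which a link with parabolic stability is conjectured in \cite{KZ}. Let $\omega$ be a normalised cscK metric on $\PP(\cE)|_\Sigma$ with $\omega_F\asymp\omega_h$ and $c\asymp|z|^{2b_p}\sigma$ near each $p$. Suppose that $b_p>0$ and $\sum b_p\le|\chi(\Sigma)|$. Then $J$ and $D$ are bounded and $r_p(\gamma_1)=-b_p$, so $\lambda\ge0$ by \eqref{GB}. The function $f$ is bounded and subharmonic, hence constant. Therefore $\omega$ is locally symmetric, and $\cE$ is polystable.

\subsection{Proof of Theorem \ref{C}}
The forms $\theta$ and $\kappa$ are defined locally on the base. By Lemma \ref{product}, we may therefore assume that $\Sigma$ is simply connected. If $\Sigma=\PP^1$, the Lichnerowicz--Matsushima theorem shows that $X=\PP^1\times\PP^n$ (see \cite[Remark 1]{ACGT}). It also shows that the isometry group is maximal compact, so $\omega$ is standard.

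Assume then that $\Sigma$ is contractible. Then $X$ has bounded curvature and positive injectivity radius, and $H_2(X,\Z)$ is generated by a line in a fibre, of area $a=2\pi(n+1)$. Below, the constants $C$ do not depend on the fibre.

\begin{lemma}\label{dominate}
Each fibre has a Fubini--Study metric $\omega_0$ such that $\omega_F\le C\omega_0$ and $\omega_F=\omega_0+dd^c\varphi$ with $|\varphi|\le C$.
\end{lemma}

\begin{proof}
We first treat a line $\Lambda$ in a fibre, by the standard argument excluding bubbles in a class of least area. By Hersch's lemma \cite{He}, we can identify $\Lambda$ conformally with $S^2$ so that the measure $\omega|_\Lambda$ has its centre of mass at the origin. A cap of angular radius $\pi/3$ then has area at most $2a/3$. Let $w$ be a stereographic coordinate centred at any point of $\Lambda$, so that this cap is $\{|w|<\rho_0\}$ with $\rho_0=\tan(\pi/6)$.

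Let $L(\rho)$ be the length of the circle $|w|=\rho$. By the Cauchy--Schwarz inequality, $\int_r^{\rho_0}L(\rho)^2\,d\rho/\rho\le2\pi a$. So some $\rho\in[r,\rho_0]$ has
\[
L(\rho)^2\le\frac{2\pi a}{\log(\rho_0/r)} .
\]
For small $r$, this circle bounds a disc in $X$ of area at most $CL(\rho)^2$. The area of $\{|w|<\rho\}$ is therefore within $CL(\rho)^2$ of $a\Z$. Being at most $2a/3$, it is at most $CL(\rho)^2$.

Thus the area of $\{|w|<r\}$ tends to $0$ with $r$, uniformly in $\Lambda$ and in the centre. We apply the mean value inequality for holomorphic discs of small area \cite[\S4.3]{McS}, whose constants depend only on the curvature bound. It gives $\omega|_\Lambda\le C\omega_\Lambda$, where $\omega_\Lambda$ is the round metric of area $a$.

Now write $\omega_F=(n+1)\,dd^c\log N^2$, where $N$ is positive on $\C^{n+1}\setminus\{0\}$ and $N(\tau x)=|\tau|N(x)$. On the plane over $\Lambda$, the metric $\omega_\Lambda$ comes in the same way from a Hermitian norm $N_\Lambda$. The function $\log(N/N_\Lambda)$ has bounded Laplacian on the round sphere. So after scaling $N_\Lambda$ we have $C^{-1}N_\Lambda\le N\le CN_\Lambda$.

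Any two vectors lie in such a plane, so $N(x+x')\le C(N(x)+N(x'))$. By Carath\'eodory's theorem, $N$ is uniformly equivalent to the norm whose unit ball is the convex hull of $\{N\le1\}$. By John's theorem, it is then uniformly equivalent to a Hermitian norm $N_0$.

Let $\omega_0$ be the Fubini--Study metric of $N_0$. Then $\varphi=(n+1)\log(N^2/N_0^2)$ is bounded. Moreover $N_0$ is uniformly equivalent to each $N_\Lambda$, so $\omega_\Lambda\le C\omega_0|_\Lambda$. Every tangent vector is tangent to a line, so $\omega_F\le C\omega_0$.
\end{proof}

Write $S=n-\lambda$. By Lemma \ref{dominate}, $\nu\le C\mu$ and $D\le C$. Restricting \eqref{ricci} to a fibre shows that $dd^c\log u$ is bounded there by $C\omega_F\le C\omega_0$. So $\log u$ has uniformly bounded oscillation on the fibres. It follows that $f$ is bounded, and that
\begin{equation}\label{Jbound}
J\le C\Var_\nu(\log u)\le C\Var_\mu(\log u),\qquad
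\frac\beta\kappa=\int u^{-1}\mu\int u\,\nu\le C .
\end{equation}

The metric $\beta$ is complete. Indeed, the horizontal lifts of a divergent path have infinite length. Horizontal transport preserves $\nu$, so by the Cauchy--Schwarz inequality their $\nu$-average length is at most the $\beta$-length of the path. By \eqref{Jbound}, $\kappa$ is complete as well. Since $\Ric\kappa\ge-\lambda\kappa$ and $\Sigma$ is not compact, Myers' theorem gives $\lambda\ge0$. In particular $f\ge0$.

The Omori--Yau maximum principle \cite{Y1} on $(\Sigma,\kappa)$ gives points $z_j$ with
\[
f(z_j)\to\sup f,\qquad\limsup\,(dd^cf/\kappa)(z_j)\le0 .
\]
By \eqref{k3} and Lemma \ref{product}, both $\Var_\mu(\log u)$ and $\Var_\mu(\log c)$ tend to $0$ on the fibres over $z_j$. Hence $J(z_j)\to0$ by \eqref{Jbound}. Also $\log(\nu/\mu)=\log(\gamma/c)-\log u$ has variance tending to $0$. As $\nu/\mu$ is bounded above and has mean $1$, it follows that $\|\nu-\mu\|_{L^1}\to0$.

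Identify these fibres with a fixed $(\PP^n,\omega_0)$ by Lemma \ref{dominate}. The potentials $\varphi_j$ are bounded and have bounded Laplacian, so a subsequence converges uniformly. The Monge--Amp\`ere operator is continuous under uniform convergence, so the limit is a bounded solution of the K\"ahler--Einstein equation $\nu=\mu$. Such a solution minimises the Ding functional \cite{Be2}. Since that functional is also continuous under uniform convergence, $D(z_j)\to0$ along the subsequence.

Therefore $\sup f=0$, and $f$ vanishes identically. By \eqref{k3} we get $\theta=\kappa$, and Lemma \ref{product} shows that $\omega$ is standard. \qed

\end{document}
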